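\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\ut}{\mathrm{u}}
\newcommand{\ct}{\mathrm{c}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\uut}{\mathrm{uu}}
\newcommand{\sss}{\mathrm{sss}}
\newcommand{\uuu}{\mathrm{uuu}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Robust cycles of co-index two via products of blenders]{Robust heterodimensional cycles of co-index two via products of blenders}
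\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrientos, D\'{\i}az, Ki, Lizana, and P\'erez proved that a diffeomorphism with a non-escaping cycle between saddles of unstable indices $\ell$ and $\ell+2$ is a $C^1$ limit of diffeomorphisms having robust cycles of all three types $(\ell,\ell+1)$, $(\ell+1,\ell+2)$, and $(\ell,\ell+2)$.

We give a short self-contained proof. The three cycles come from one affine formula for the returns around the initial cycle and one covering argument, applied in the product of the manifold with itself. The proof also shows that the three cycles can be realized by just three basic sets, one of each index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}
Two basic sets (transitive, locally maximal hyperbolic sets) of a diffeomorphism form a \emph{heterodimensional cycle} if their unstable bundles have different dimensions and the unstable set of each meets the stable set of the other. If these dimensions, the \emph{$\ut$-indices}, are $\ell<m$, the cycle has \emph{type $(\ell,m)$} and \emph{co-index} $m-\ell$. It is \emph{robust} if the continuations of the two sets form a cycle for every $C^1$ close diffeomorphism.

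Cycles of co-index one give rise to robust ones after a small perturbation. This is due to Bonatti and D\'{\i}az \cite{BD08} in the $C^1$ topology and to Li and Turaev \cite{LT} in higher regularity. For co-index two, Barrientos, D\'{\i}az, Ki, Lizana, and P\'erez \cite{BDKLP} obtained the corresponding result for the class of \emph{non-escaping} cycles, see Definition~\ref{d.ne}. Our purpose is to give a simpler proof of their main theorem, in the following slightly stronger form.

\begin{mainthm}\label{t.main}
Let $f$ be a $C^1$ diffeomorphism with a non-escaping cycle between two saddles of $\ut$-indices $\ell$ and $\ell+2$. Then every $C^1$ neighbourhood of $f$ contains a diffeomorphism with basic sets $\Lambda_0,\Lambda_1,\Lambda_2$, of $\ut$-indices $\ell,\ell+1,\ell+2$, any two of which form a robust cycle. In particular, this diffeomorphism has robust cycles of types $(\ell,\ell+2)$, $(\ell,\ell+1)$, and $(\ell+1,\ell+2)$.
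\end{mainthm}

\begin{remark}
In \cite{BDKLP} the three cycles are produced by separate constructions, and Question~1 there asks whether the sets involved can lie in one transitive set. The sets in Theorem~\ref{t.main} lie robustly in one chain recurrence class. For $C^1$ generic diffeomorphisms, a chain recurrence class containing a periodic point is the homoclinic class of that point \cite{BC}. So the diffeomorphism in Theorem~\ref{t.main} can be chosen with $\Lambda_0\cup\Lambda_1\cup\Lambda_2$ inside a single homoclinic class. We do not address the second part of that question, which concerns the continuations of the initial saddles.
\end{remark}

\subsection{Two blenders seen as one}
A blender \cite{BD96} is a basic set whose stable (or unstable) set robustly meets disks of too small a dimension for transversality. The usual proof of this property is a covering argument: one exhibits a class of disks such that the image of each disk of the class contains another one, see \cite[Section~6.2]{BDV} and \cite{NP,BKR}. Asaoka \cite{Asa} showed that two blenders, one for the past and one for the future, can share a larger deficit of dimension.

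We keep the geometric plan of \cite{BDKLP}. One first makes the cycle affine, as in \cite[Section~3.1]{BD08}. One then finds two blenders near the cycle without breaking it, and joins them by a translation at the non-transverse heteroclinic orbit. The simplification has three sources.

First, in \cite{BDKLP} the blenders are built by successive perturbations from periodic orbits with a neutral direction. We use instead the observation of Li and Turaev \cite[Theorem~D]{LT}, made for co-index one, that suitable cycles already carry blenders when the logarithms of the central multipliers are rationally independent. In the affine setting this is a short computation.

Second, the intersection between the two blenders is obtained in \cite{BDKLP} by developing a theory of preblending machines, split blending machines, and transitions between them. Behind it lies Asaoka's renormalization $\phi\mapsto f_1\circ\phi\circ f_2^{-1}$ of a transition map $\phi$. This operation is the action of $f_2\times f_1$ on the graph of $\phi$. We state the covering property in a form that passes at once to products, so the usual argument for one blender and one disk applies, the disk being the graph of the transition.

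Third, one factor of this product may be a periodic orbit. This yields the two cycles of co-index one with no further work. Strong homoclinic intersections and the results of \cite{BD08} about them, on which \cite{BDKLP} relies, are not needed.

\section{Setting and sketch of the proof}

Throughout, $f$ is a $C^1$ diffeomorphism of a closed manifold $M$ of dimension $d$, and $P,Q$ are hyperbolic periodic points of $\ut$-indices $\ell$ and $\ell+2$. We let $\pi$ be twice a common period of $P$ and $Q$.

\subsection{Non-escaping cycles}
We recall the two conditions of \cite[Section~2.1]{BDKLP}.

\smallskip
\noindent\textbf{(NE1)} There are points $X_1,X_2,Z_1,Z_2\in W^\st(P)\pitchfork W^\ut(Q)$, on four different orbits, and a point $Y\in W^\ut(P)\cap W^\st(Q)$ with the following property. The union $\Upsilon$ of the orbits of these five points and of $P$ and $Q$, called the \emph{contour}, carries a dominated splitting
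\[
T_\Upsilon M=E^\sss\oplus E^\ct_1\oplus E^\ct_2\oplus E^\uuu
\]
into non-trivial bundles of dimensions $d-\ell-2$, $1$, $1$, and $\ell$.
\smallskip

The splitting determines $C^1$ strong invariant manifolds \cite{HPS}
\[
W^\sss(P)\subset W^\sst(P)\subset W^\st(P),\qquad
W^\uuu(Q)\subset W^\uut(Q)\subset W^\ut(Q).
\]
In each chain, every manifold cuts the next one into two components.

\smallskip
\noindent\textbf{(NE2)} The points $X_1,X_2$ belong to both $W^\uut(Q)\setminus W^\uuu(Q)$ and $W^\st(P)\setminus W^\sst(P)$, and lie in different components of at least one of these two sets. The same holds for $Z_1,Z_2$ and the sets $W^\sst(P)\setminus W^\sss(P)$ and $W^\ut(Q)\setminus W^\uut(Q)$.

\begin{defi}[Non-escaping cycle]\label{d.ne}
The saddles $P$ and $Q$ form a \emph{non-escaping cycle} if (NE1) and (NE2) hold.\footnote{In \cite{BDKLP} the definition is written for fixed saddles. For periodic ones, one may also let the heteroclinic points join arbitrary points of the two periodic orbits, comparing components after iterating to $P$ and $Q$. The only change below is that the transition time $N$ then depends on the heteroclinic orbit.}
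\end{defi}

\subsection{Standard tools}
Besides invariant manifold theory, the proof uses the following three facts.

\begin{itemize}
\item[(F1)] \emph{Franks' lemma} \cite{Fra}. For every $C^1$ neighbourhood $\mathcal U$ of a diffeomorphism $f$ there is $\eta>0$ with the following property. Given a finite set $S$, a neighbourhood $O$ of $S$, and linear maps $T_pM\to T_{f(p)}M$ that are $\eta$-close to $Df(p)$, $p\in S$, some $g\in\mathcal U$ equals $f$ on $S\cup(M\setminus O)$ and has these maps as its derivatives on $S$.
\item[(F2)] \emph{Domination} \cite[Appendix~B]{BDV}. A dominated splitting is continuous and is determined by the dimensions of its bundles. For every $C^1$ close diffeomorphism, every compact invariant set in a small neighbourhood of the original one has a dominated splitting with the same dimensions.
\item[(F3)] \emph{Continuation} \cite{Shu}. Let a basic set $\Lambda$ of $g$ be the maximal invariant set in a compact neighbourhood $U$. For $h$ close to $g$, its continuation $\Lambda(h)$ is the maximal $h$-invariant set in $U$. A point whose forward (backward) $h$-orbit stays in $U$ belongs to the stable (unstable) set of $\Lambda(h)$.
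\end{itemize}

\subsection{Organization and ingredients of the proof}
In Section~\ref{s.affine} we make the dynamics near the contour affine and select heteroclinic orbits $X,X'$ among $X_1,X_2$ and $Z,Z'$ among $Z_1,Z_2$. Section~\ref{s.covering} contains the covering argument. In Section~\ref{s.branches} we place a small box on each selected orbit and find affine returns between the boxes along the arrows of the diagram
\begin{equation}\label{e.diagram}
X'\ \overset{0}{\rightleftarrows}\ X\ \overset{1}{\rightleftarrows}\ Z\ \overset{2}{\rightleftarrows}\ Z'.
\end{equation}
We call the pair of arrows marked $i$ the \emph{loop $i$}. Only the arrow $X\to Z$ requires unfolding the cycle. In Section~\ref{s.proof} we see that the loop $i$ carries a basic set $\Lambda_i$ of $\ut$-index $\ell+i$, and we obtain the six intersections.

Products of normed spaces always carry the maximum norm, and $\bD_\rho$ is the closed ball of radius $\rho$ about the origin of the space at hand.

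\section{Affine contours}\label{s.affine}

This section contains all the perturbations of the proof, except for a final translation. Write the points of $\R^d$ as
\[
(s,x,y,u)\in\R^{d-\ell-2}\times\R\times\R\times\R^\ell .
\]
A \emph{product map} is an invertible affine map $T=(T^s,T^x,T^y,T^u)$ acting on each factor separately. Its \emph{central slopes} are the slopes of $T^x$ and $T^y$.

\begin{prop}[Affine contour]\label{p.affine}
Arbitrarily $C^1$ close to $f$ there is a diffeomorphism $g$ with the following properties, in suitable $C^1$ charts centred at $P$ and $Q$. It has five different heteroclinic orbits, labelled by $A\in\{X_1,X_2,Z_1,Z_2,Y\}$, with marked points $A^-$ and $A^+=g^N(A^-)$, such that:
\begin{itemize}
\item[(A1)] For $A\neq Y$, the point $A^-=(0,x_A^-,y_A^-,u_A^-)$ lies in the chart of $Q$ and $A^+=(s_A^+,x_A^+,y_A^+,0)$ in that of $P$, and
\[
x^-_{X_i}=0,\qquad y^+_{Z_i}=0\qquad(i=1,2).
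\]
The point $Y^-=(0,0,0,u_Y^-)$ lies in the chart of $P$ and $Y^+=(s_Y^+,0,0,0)$ in that of $Q$.
\item[(A2)] There are linear product maps $L_P=(L_P^s,\alpha_1,\alpha_2,L_P^u)$ and $L_Q=(L_Q^s,\beta_1,\beta_2,L_Q^u)$, contracting $s$ and expanding $u$, with
\[
0<\alpha_1<\alpha_2<1<\beta_1<\beta_2,\qquad \frac{\log\alpha_i}{\log\beta_i}\notin\mathbb Q\quad(i=1,2).
\]
For $R=P,Q$, we have $g^\pi=L_R$ on a neighbourhood of the compact set formed by $R$ and the points $L_R^{j}(A^+)$, $L_R^{-j-1}(B^-)$, $j\geq0$, where $A^+$ and $B^-$ run over the marked points in the chart of $R$.
\item[(A3)] Near $A^-$, the map $g^N$ is a product map $G_A$. Its central slopes are denoted by $\mu_A,\nu_A$, and $\mu_Y=\nu_Y=1$.
\item[(A4)] There are $X,X'\in\{X_1,X_2\}$ and $Z,Z'\in\{Z_1,Z_2\}$, possibly with $X=X'$ or $Z=Z'$, such that
\begin{align*}
y_A^+y_B^-&>0, & \Big|\frac{y_A^+}{\nu_A\,y_B^-}\Big|&>3 &&\text{for }(A,B)=(X,X'),\ (X',X),\\
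x_A^+x_B^-&>0, & \Big|\frac{\mu_A\,x_B^-}{x_A^+}\Big|&>3 &&\text{for }(A,B)=(Z,Z'),\ (Z',Z).
\end{align*}
\end{itemize}
\end{prop}

\begin{proof}
We use the usual cut-off. Let $\chi$ be a bump function supported in $\bD_1$ and equal to $1$ near $0$. If $\varphi,\psi$ are $C^1$ maps with $\varphi(0)=\psi(0)$, then
\begin{equation}\label{e.cutoff}
\varphi+\chi(\cdot/\rho)\,(\psi-\varphi)
\end{equation}
equals $\psi$ near $0$ and $\varphi$ outside $\bD_\rho$. Its $C^1$ distance to $\varphi$ is at most a constant times $\|D\psi(0)-D\varphi(0)\|$, plus a term that tends to $0$ with $\rho$.

\smallskip
\noindent\emph{Step 1: the local maps.}
At each point of the orbits of $P$ and $Q$ choose a $C^1$ chart in which the splitting at the origin is the coordinate one and the local invariant manifolds are coordinate subspaces. This is done by writing these manifolds as graphs and subtracting the graph maps one after another. Thus $W^\st(P)$, $W^\sst(P)$, $W^\sss(P)$ are locally obtained by setting successively $u$, $y$, $x$ equal to $0$, and $W^\ut(Q)$, $W^\uut(Q)$, $W^\uuu(Q)$ by setting successively $s$, $x$, $y$ equal to $0$. The local manifolds $W^\ut(P)$ and $W^\st(Q)$ are the $u$-space and the $s$-space. We choose the bases of the $s$-space and the $u$-space so that $Df^\pi$ contracts the former and expands the latter.

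Apply \eqref{e.cutoff} at each of these points, with $\varphi=f$ and $\psi$ a linear product map close to the derivative of $f$. Call the result $f_1$. Near $P$ and $Q$, the map $f_1^\pi$ is given by linear product maps $L_P,L_Q$. Their central slopes are positive by the choice of $\pi$, and we choose the maps $\psi$ so that the two ratios in (A2) are irrational.

Both $f$ and $\psi$ preserve the subspaces above, hence so does $f_1$. On fixed small balls about the saddles, $f_1^\pi$ is $C^1$ close to its linear part. Therefore these subspaces are still the local invariant manifolds, and $f_1^\pi$, like $f^\pi$, preserves the two sides of each of them in the next one. For small $\rho$, the five heteroclinic orbits enter the support of the perturbation only along the local stable and unstable manifolds. So the five points remain heteroclinic, on different orbits, and still satisfy (NE2). The new contour $\Upsilon_1$ lies in a small neighbourhood of $\Upsilon$. By (F2) it has a dominated splitting as in (NE1), which is the coordinate splitting at $P$ and $Q$.

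For large $k$, put $A^\pm=f_1^{\pm k\pi}(A)$ and $N=2k\pi$. Then (A1) and (A2) hold for $f_1$. By (NE2), the numbers $y^\pm_{X_i}$ and $x^\pm_{Z_i}$ are non-zero and
\begin{equation}\label{e.signs}
\big(y^-_{X_1}y^-_{X_2}<0\ \text{ or }\ y^+_{X_1}y^+_{X_2}<0\big),\qquad
\big(x^-_{Z_1}x^-_{Z_2}<0\ \text{ or }\ x^+_{Z_1}x^+_{Z_2}<0\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: the transitions.}
Let $J_A^\pm$ be the linear map that projects each of the four bundles at $A^\pm$ onto the corresponding coordinate factor. By continuity of the splitting, $J^\pm_A\to\Id$ as $k\to\infty$. The composition
\[
J_A^+\circ Df_1^N(A^-)\circ (J_A^-)^{-1}
\]
is a product map; let $\hat\mu_A,\hat\nu_A$ be its central slopes. For $A\ne Y$, passing from $k$ to $k+1$ composes this map with $L_P$ on the left and $L_Q$ on the right, and replaces $A^+,A^-$ by $L_P(A^+),L_Q^{-1}(A^-)$. Hence the non-zero numbers
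\begin{equation}\label{e.moduli}
\frac{y_A^+}{\hat\nu_A\,y_B^-}\quad\big(A,B\in\{X_1,X_2\}\big),\qquad
\frac{\hat\mu_A\,x_B^-}{x_A^+}\quad\big(A,B\in\{Z_1,Z_2\}\big)
\end{equation}
do not depend on $k$.

Fix $\kappa>1$ close to $1$, and let $S$ consist of the points $f_1^j(A^-)$, $0\leq j<N$, of the five orbits. At each point of $S$, precompose $Df_1$ with the map that multiplies the four bundles by $1,\kappa,\kappa^{-1},1$. In addition, precompose with $(J_A^-)^{-1}$ when $j=0$ and postcompose with $J_A^+$ when $j=N-1$. The angles of the splitting are bounded away from zero. So, if $\kappa$ is close enough to $1$, then for all large $k$ these changes are realized by a small perturbation $g$ of $f_1$, by (F1).

Now $Dg^N(A^-)$ is a product map with central slopes $\mu_A=\kappa^N\hat\mu_A$ and $\nu_A=\kappa^{-N}\hat\nu_A$. The numbers \eqref{e.moduli} have thus been multiplied by $\kappa^N$. We fix $k$ so large that they all exceed $3$ in modulus.

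Let $G_A$ be the affine part of $g^N$ at $A^-$. Compose $g$ on the left with the map \eqref{e.cutoff}, centred at $A^+$, with $\varphi=\Id$ and $\psi=G_A\circ g^{-N}$. This arbitrarily small change gives $g^N=G_A$ near $A^-$. The perturbations of this step do not change the map on $\Upsilon_1$ and are supported arbitrarily near $S$, whose points are isolated in $\Upsilon_1$. So (A1) and (A2) still hold.

\smallskip
\noindent\emph{Step 3: the signs.}
Multiply the coordinates $x$ and $y$ at $Q$ by non-zero constants so that $\mu_Y=\nu_Y=1$. This affects neither \eqref{e.signs} nor the quotients in (A4). If $y^+_{X_i}y^-_{X_i}>0$ for some $i$, take $X=X'=X_i$. Otherwise $y^+_{X_i}y^-_{X_i}<0$ for both $i$, so both alternatives for $X_1,X_2$ in \eqref{e.signs} hold, and we take $X=X_1$ and $X'=X_2$. Choose $Z,Z'$ in the same way.
\end{proof}

\begin{remark}
The alternatives \eqref{e.signs} are used only in Step~3. The proof therefore also covers the contours of double type~I of \cite[Section~3.2]{BDKLP}, for which the signs in (A4) hold with $X=X'$ and $Z=Z'$.
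\end{remark}

\section{Covering families}\label{s.covering}

Here we give a version of the covering argument for blenders that is stable under products. We work in a product $\R^a\times\R^b$ of normed spaces, with coordinates $(v,w)$. Fix $K\geq1$ and let
\[
\varepsilon=\frac1{8K}.
\]
An affine map is \emph{small} if it sends $\bD_2$ into the interior of $\bD_\varepsilon$. Its Lipschitz constant is then less than $\varepsilon$.

\begin{defi}[Covering family]\label{d.covering}
A finite family $\cT$ of invertible affine maps $T(v,w)=(T^v(v),T^w(w))$ is \emph{covering} if:
\begin{itemize}
\item[(C1)] for every $T\in\cT$, the Lipschitz constant of $T^v$ is less than $K$ and $(T^w)^{-1}$ is small;
\item[(C2)] for every $v\in\bD_1$ there is $T\in\cT$ with $|T^v(v)|<\varepsilon$.
\end{itemize}
\end{defi}

\begin{remark}[Openness and products]\label{r.product}
Since $\bD_1$ is compact, both conditions are open in the coefficients of the maps. Since we use maximum norms, if $\cT_1$ and $\cT_2$ are covering, then so is
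\[
\{T_1\times T_2\colon T_1\in\cT_1,\ T_2\in\cT_2\},\qquad\text{with } v=(v_1,v_2),\ w=(w_1,w_2).
\]
\end{remark}

The \emph{size} of a map is the larger of its supremum norm and its Lipschitz constant. A \emph{vertical disk} is a graph $\{(\sigma(w),w)\colon w\in\bD_1\}$ with $\sigma$ of size at most $1$. For an invertible affine map $T$ let
\[
H_T=\bD_2\cap T^{-1}(\bD_2),\qquad H'_T=\bD_{3/2}\cap T^{-1}(\bD_{3/2}).
\]
The set $H_T$ is convex, and $H_T'$ is a compact subset of its interior.

\begin{prop}[Vertical disks reproduce]\label{p.covering}
Let $\cT$ be a covering family. For each $T\in\cT$, let $\widetilde T\colon H_T\to\R^a\times\R^b$ be a map such that $\widetilde T-T$ has size at most $1/4$. Then for every vertical disk $\Sigma$ there is $T\in\cT$ such that $\widetilde T(\Sigma\cap H'_T)$ contains a vertical disk.
\end{prop}

We first record a lemma that will be used again in Section~\ref{s.proof}.

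\begin{lem}\label{l.graph}
Let $\sigma\colon\bD_2\to\R^a$ and $e\colon\bD_2\to\R^a\times\R^b$, where $\bD_2\subset\R^b$, have size at most $1/4$. Then $\{(\sigma(w),w)+e(w)\colon w\in\bD_{3/2}\}$ contains a vertical disk.
\end{lem}

\begin{proof}
Write $e=(e^v,e^w)$. For $z\in\bD_1$, the map $w\mapsto z-e^w(w)$ is a $\frac14$-contraction of $\bD_{3/2}$. Its fixed point $w(z)$ is a $\frac43$-Lipschitz function of $z$. The given set contains the graph of $z\mapsto(\sigma+e^v)(w(z))$, which has size at most $\frac12\cdot\frac43<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.covering}]
Let $\Sigma$ be the graph of $\sigma$. By (C2) there is $T\in\cT$ with $|T^v(\sigma(0))|<\varepsilon$. For $w\in\bD_2$ put
\[
\gamma(w)=\big(\sigma((T^w)^{-1}w),\,(T^w)^{-1}w\big)\in\Sigma,\qquad
\bar\sigma=T^v\circ\sigma\circ(T^w)^{-1},
\]
so that $T(\gamma(w))=(\bar\sigma(w),w)$. By (C1), the map $\gamma$ is $1$-Lipschitz and $\bar\sigma$ has size at most $\varepsilon+K\varepsilon\leq1/4$. In particular, $\gamma(\bD_2)\subset H_T$ and $\gamma(\bD_{3/2})\subset H'_T$. Now apply Lemma~\ref{l.graph} to $\bar\sigma$ and $e=(\widetilde T-T)\circ\gamma$.
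\end{proof}

\section{Returns around the contour}\label{s.branches}

Let $g$ be given by Proposition~\ref{p.affine}. In Section~\ref{ss.branches} we compute the maps that go once around its contour. In Section~\ref{ss.selection} we select finitely many of them for each arrow of \eqref{e.diagram}.

\subsection{Boxes and branches}\label{ss.branches}
Take a bump function $\chi$ equal to $1$ near $Y^+$ whose support contains no other point of the contour. For small $t=(t_1,t_2)$, consider the unfolding
\[
g_t=\big(\Id+\chi\cdot(0,t_1,t_2,0)\big)\circ g .
\]
The formulas in (A2) and (A3) hold for $g_t$, on neighbourhoods independent of $t$, with $G_Y$ replaced by $G_{Y,t}=G_Y+(0,t_1,t_2,0)$.

For small $\delta>0$ and $A\in\{X,X',Z,Z'\}$, define the \emph{box} $\Delta_A=\{A^-+\delta p\colon p\in\bD_2\}$. We use $p$ as the coordinate on and near $\Delta_A$. Given two such labels $A,B$ and integers $m,n$, let $T$ be the product map
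\[
L_Q^n\circ G_{Y,t}\circ L_P^m\circ G_A,
\]
read in the coordinate of $\Delta_A$ in the source and of $\Delta_B$ in the target. Thus $H_T\subset\Delta_A$ and $T(H_T)\subset\Delta_B$. Put $r(T)=2N+(m+n)\pi$.

\begin{lem}\label{l.branch}
There is $\delta_0>0$ such that, whenever $\delta$, $|t|$, $1/m$, and $1/n$ are less than $\delta_0$, we have $g_t^{r(T)}=T$ on $H_T$, and $g_t^j(H_T)$ is disjoint from all the boxes for $0<j<r(T)$.
\end{lem}

\begin{proof}
Given a point of $H_T$, let $p_1,p_2,p_3,p_4$ be its successive images under $G_A$, $L_P^m$, $G_{Y,t}$, $L_Q^n$, in the charts of $P$ and $Q$. Let $\delta,|t|,1/m,1/n$ tend to $0$; all limits below are uniform on $H_T$. We have $p_1\to A^+$ and $p_4\to B^-$. Hence the coordinates $(s,x,y)$ of $p_2$ and the coordinate $u$ of $p_3$ tend to $0$. As $G_{Y,t}$ is a product map, it follows that $p_2\to Y^-$ and $p_3\to Y^+$.

Estimating the contracting coordinates from $p_1$ and the expanding ones from $p_2$, we get
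\[
\max_{0\leq j\leq m}\big|L_P^j(p_1)-L_P^j(A^+)-L_P^{j-m}(Y^-)\big|\to0 .
\]
So $L_P^j(p_1)$ is close to $L_P^j(A^+)$ for $j\leq m/2$, and to $L_P^{j-m}(Y^-)$ for $j>m/2$. The same holds at $Q$, with $p_3,Y^+,B^-$ in place of $p_1,A^+,Y^-$. All these points thus lie where the formulas of (A2) and (A3) are valid, which gives $g_t^{r(T)}=T$.

The orbit segment just described is uniformly close to a concatenation of three pieces: one from the forward orbit of $A^-$, one from the orbit of $Y^-$, and one from the backward orbit of $B^-$. The centres of the boxes are isolated in the contour and occur in this concatenation only at its two ends. This gives the second assertion.
\end{proof}

A map $T$ as in the lemma is called a \emph{branch} of $g_t$ from $A$ to $B$. Let
\[
\lambda_1=\alpha_1^m\beta_1^n,\qquad \lambda_2=\alpha_2^m\beta_2^n .
\]
By (A1)--(A3), the central factors of $T$ are given by
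\begin{equation}\label{e.central}
\begin{aligned}
T^x(x)&=\delta^{-1}\big[\lambda_1(x_A^++\delta\mu_Ax)+\beta_1^nt_1-x_B^-\big],\\
(T^y)^{-1}(y)&=(\delta\nu_A)^{-1}\big[\lambda_2^{-1}(y_B^-+\delta y)-\alpha_2^{-m}t_2-y_A^+\big].
\end{aligned}
\end{equation}
The other two factors do not depend on $t$:
\begin{align*}
T^s(s)&=\delta^{-1}(L_Q^s)^n\,G_Y^s\,(L_P^s)^m\,G_A^s(\delta s),\\
(T^u)^{-1}(u)&=\delta^{-1}\big[(G_A^u)^{-1}(L_P^u)^{-m}(G_Y^u)^{-1}(L_Q^u)^{-n}(u_B^-+\delta u)-u_A^-\big].
\end{align*}
Note that $(G_A^u)^{-1}(0)=u_A^-$. Hence, for fixed $\delta$ and in the sense of affine maps,
\begin{equation}\label{e.limits}
T^s\to0,\qquad (T^u)^{-1}\to0,\qquad\text{and}\qquad \lambda_1/\lambda_2\to0\qquad\text{as } m,n\to\infty .
\end{equation}

\subsection{Selection of branches}\label{ss.selection}
For $i=0,1,2$, we call a branch \emph{$i$-Markov} if each of its first $3-i$ factors, and the inverse of each of its last $1+i$ factors, maps $\bD_2$ into the interior of $\bD_2$. These affine maps are then contractions. We fix $K$ larger than the moduli of the quotients in (A4), and use the terminology of Section~\ref{s.covering} with this $K$.

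\begin{prop}\label{p.branches}
There are $\delta>0$ and arbitrarily small $t$ such that each arrow $A\to B$ of \eqref{e.diagram} carries a finite family $\cT_{AB}$ of branches of $g_t$ from $A$ to $B$ with the following properties.
\begin{enumerate}
\item The branches of the loop $i$ are $i$-Markov.
\item In the loops $1$ and $2$, each family $\cT_{AB}$ is covering, with $v=(s,x)$ and $w=(y,u)$.
\item In the loops $0$ and $1$, each family $\cT_{AB}^{-1}=\{T^{-1}\colon T\in\cT_{AB}\}$ is covering, with $v=(y,u)$ and $w=(s,x)$.
\item In the loop $1$, each family consists of one branch $T$, and $T^s$, $T^x$, $(T^y)^{-1}$, $(T^u)^{-1}$ are small.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{e.limits}, the maps $T^s$ and $(T^u)^{-1}$ are small for large $m,n$, so we only have to consider \eqref{e.central}. Recall that $\log\alpha_i/\log\beta_i$ is negative and irrational. Thus, for either value of $i$, we can let $m,n\to\infty$ so that $\lambda_i$ tends to any prescribed positive number.

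\smallskip
\noindent\emph{The loop $2$, with $t=0$.}
Let $(A,B)$ be $(Z,Z')$ or $(Z',Z)$, so that $y_A^+=0$. By (A4), if $\delta$ is small, then for every $c\in[-1,1]$
\[
\lambda(c)=\frac{x_B^-}{x_A^++\delta\mu_Ac}>0\qquad\text{and}\qquad 3<|\mu_A\lambda(c)|<K .
\]
Let $m,n\to\infty$ with $\lambda_1\to\lambda(c)$. Then $\lambda_2\to\infty$, and \eqref{e.central} gives
\[
T^x(x)\to\mu_A\lambda(c)\,(x-c),\qquad (T^y)^{-1}\to0 .
\]
So there is a branch $T_c$ such that $T_c^s$, $(T_c^y)^{-1}$, $(T_c^u)^{-1}$ are small, $|T_c^x(c)|<\varepsilon$, and the slope of $T_c^x$ has modulus in $(3,K)$. It is $2$-Markov, because $|(T_c^x)^{-1}|\leq1+(2+\varepsilon)/3<2$ on $[-2,2]$. Finitely many of the open intervals $\{|T_c^x|<\varepsilon\}$ cover $[-1,1]$, and the corresponding branches form a covering family.

\smallskip
\noindent\emph{The loop $0$, with $t=0$.}
Let $(A,B)$ be $(X,X')$ or $(X',X)$, so that $x_B^-=0$. By (A4), if $\delta$ is small, then for every $c\in[-1,1]$
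\[
\lambda'(c)=\frac{y_B^-+\delta c}{y_A^+}>0\qquad\text{and}\qquad 3<|\nu_A\lambda'(c)|^{-1}<K .
\]
Let $m,n\to\infty$ with $\lambda_2\to\lambda'(c)$. Then $\lambda_1\to0$, and
\[
(T^y)^{-1}(y)\to\frac{y-c}{\nu_A\lambda'(c)},\qquad T^x\to0 .
\]
The previous argument, applied to the inverse branches, gives (1) and (3) for this loop. We fix one $\delta<\delta_0$ that works for both loops.

\smallskip
\noindent\emph{The loop $1$.}
Let $m,n\to\infty$ with $\lambda_1\lambda_2=(\alpha_1\alpha_2)^m(\beta_1\beta_2)^n$ bounded away from $0$ and $\infty$. By \eqref{e.limits}, $\lambda_1\to0$ and $\lambda_2\to\infty$. For
\[
t=\big(\beta_1^{-n}x_B^-,\ -\alpha_2^m\,y_A^+\big),
\]
the last two terms in each line of \eqref{e.central} cancel. Hence $T^x\to0$ and $(T^y)^{-1}\to0$, and (4) holds for large $m,n$. Property (4) implies (1)--(3) for this loop.

For $(A,B)=(Z,X)$ this parameter is $t=0$, by (A1), and we fix one such branch. We have now chosen finitely many branches of $g_0$, for all arrows but $X\to Z$. They depend continuously on $t$, and the required properties are open, so they hold for all small $t$. Finally, for $(A,B)=(X,Z)$ the parameter above tends to $0$, and it suffices to take $m,n$ large enough.
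\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

Fix a small $t$ and families of branches as in Proposition~\ref{p.branches}, and write $g$ for $g_t$. This diffeomorphism is as close to $f$ as we wish. We define the three sets and then check the two kinds of intersections between them.

\subsection{The three basic sets}
For $i=0,1,2$, let $\Lambda_i$ be the maximal invariant set of $g$ in the compact set
\[
U_i=\bigcup_{T}\ \bigcup_{0\leq j<r(T)}g^j(H_T),
\]
where $T$ runs over the branches of the loop $i$. By Lemma~\ref{l.branch}, a point of $U_i$ that lies in a box belongs to one of the sets $H_T$. Hence the orbits in $\Lambda_i$ are exactly those that follow a bi-infinite sequence of these branches, each starting at the box where the previous one ends.

The branches are $i$-Markov, so $\Lambda_i$ is an affine horseshoe (a periodic orbit if $i=1$). Indeed, every such sequence is followed by exactly one orbit: the first $3-i$ coordinates are determined by the past and the others by the future, through nested contractions. This orbit meets the boxes only in their interiors, so $\Lambda_i\subset\operatorname{int}U_i$. Periodic sequences give periodic orbits, and a sequence whose future contains all admissible words gives a dense orbit. The two groups of coordinates define a hyperbolic splitting. Thus $\Lambda_i$ is a basic set of $\ut$-index $\ell+i$.

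\subsection{The transverse intersections}
The Markov property also shows that the invariant manifolds of periodic points contain full slices of the boxes:
\begin{itemize}
\item a periodic orbit of $\Lambda_0$ has a slice $\{u=u_0\}$ of $\Delta_X$ in its stable manifold;
\item the orbit $\Lambda_1$ has a slice $\{(s,x)=\mathrm{const}\}$ of $\Delta_X$ in its unstable manifold, and a slice $\{(y,u)=\mathrm{const}\}$ of $\Delta_Z$ in its stable manifold;
\item a periodic orbit of $\Lambda_2$ has a slice $\{s=s_2\}$ of $\Delta_Z$ in its unstable manifold.
\end{itemize}
All these constants have norm less than $2$. The two slices of $\Delta_X$ meet transversely at interior points, and so do the two slices of $\Delta_Z$. Moreover, the branch $T$ from $Z$ to $X$ sends the interior point
\[
\big(s_2,\,0,\,(T^y)^{-1}(0),\,(T^u)^{-1}(u_0)\big)
\]
of $H_T$ to a transverse intersection of $T(\{s=s_2\})$ with $\{u=u_0\}$. Transverse intersections persist. Hence, for every $h$ close to $g$,
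\begin{equation}\label{e.transverse}
W^\ut(\Lambda_j(h))\cap W^\st(\Lambda_i(h))\neq\emptyset\qquad\text{for } i<j .
\end{equation}

\subsection{End of the proof of Theorem~\ref{t.main}}
Fix $i<j$. Then $i\in\{0,1\}$ and $j\in\{1,2\}$, so the loop $i$ passes through $X$ and the loop $j$ passes through $Z$. It remains to show that $W^\ut(\Lambda_i(h))$ meets $W^\st(\Lambda_j(h))$ for every $h$ close to $g$.

Let $h$ be so close to $g$ that (F3) applies to $U_0,U_1,U_2$ and that, for each of the finitely many chosen branches $T$, with $r=r(T)$:
\begin{itemize}
\item[(a)] $h^r-T$ on $H_T$ and $h^{-r}-T^{-1}$ on $H_{T^{-1}}=T(H_T)$ have size at most $1/4$;
\item[(b)] $h^k(H'_T)\subset g^k(H_T)$ and $h^{-k}(H'_{T^{-1}})\subset g^{r-k}(H_T)$ for $0\leq k\leq r$.
\end{itemize}
Both conditions hold on a $C^1$ neighbourhood of $g$: the first because $H_T$ is convex, the second because $H_T'$ is a compact subset of its interior.

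On a product of two boxes, with points $\big((s,x,y,u),(\bar s,\bar x,\bar y,\bar u)\big)$, we use the coordinates
\[
v=(y,u,\bar s,\bar x),\qquad w=(s,x,\bar y,\bar u).
\]
Let $T$ be the branch from $X$ to $Z$ and $r=r(T)$. The graph of $T|_{H_T}$ in $\Delta_X\times\Delta_Z$ is the set $\{(\sigma(w),w)\colon w\in\bD_2\}$, where
\[
\sigma(w)=\big((T^y)^{-1}(\bar y),\,(T^u)^{-1}(\bar u),\,T^s(s),\,T^x(x)\big).
\]
By Proposition~\ref{p.branches}(4), $\sigma$ has size at most $\varepsilon<1/4$. By (a), the graph of $h^r|_{H_T}$ is obtained by adding to $(\sigma(w),w)$ a map $e(w)$ of size at most $1/4$. By Lemma~\ref{l.graph}, the graph of $h^r$ contains a vertical disk $\Sigma_0\subset\Delta_X\times\Delta_Z$.

Suppose that $\Sigma_k$ is a vertical disk in $\Delta_A\times\Delta_B$, with $A$ in the loop $i$ and $B$ in the loop $j$. Let $\hat A\to A$ be the arrow of the loop $i$ ending at $A$, and $B\to\hat B$ the arrow of the loop $j$ starting at $B$. The families $\cT_{\hat AA}^{-1}$ and $\cT_{B\hat B}$ are covering, by items (3) and (2) of Proposition~\ref{p.branches}. So is their product, by Remark~\ref{r.product}. By (a) and Proposition~\ref{p.covering}, there are $R_k\in\cT_{\hat AA}$, $T_k\in\cT_{B\hat B}$, and a vertical disk $\Sigma_{k+1}\subset\Delta_{\hat A}\times\Delta_{\hat B}$ with
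\[
\Phi_k^{-1}(\Sigma_{k+1})\subset\Sigma_k\cap\big(H'_{R_k^{-1}}\times H'_{T_k}\big),
\qquad\text{where}\quad\Phi_k=h^{-r(R_k)}\times h^{r(T_k)} .
\]

The sets $(\Phi_k\circ\dots\circ\Phi_0)^{-1}(\Sigma_{k+1})$ form a decreasing sequence of non-empty compact subsets of $\Sigma_0$. Let $(p,q)$ be a point of their intersection. Then $q=h^r(p)$, because $\Sigma_0$ lies in the graph of $h^r$. By (b), all negative iterates of $p$ lie in $U_i$ and all positive iterates of $q$ lie in $U_j$. By (F3),
\[
q\in W^\ut(\Lambda_i(h))\cap W^\st(\Lambda_j(h)).
\]
Together with \eqref{e.transverse}, this shows that $\Lambda_i$ and $\Lambda_j$ form a robust cycle for each of the three pairs $i<j$. \qed

\end{document}
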